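\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\FIN}{\mathcal{F}\mathrm{in}}
\newcommand{\VCYC}{\mathcal{V}\mathrm{cyc}}
\newcommand{\NK}{N\!K}
\newcommand{\redK}{\widetilde{K}}
\newcommand{\gps}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
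\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Nil-terms of regular algebras with a rank function]
{Vanishing of the Nil-terms of von Neumann regular algebras with a rank function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $R$ be a von Neumann regular algebra over an uncountable field which carries a rank
  function. We show that the tensor algebra of any $R$-bimodule has the same algebraic
  $K$-theory as $R$ in all degrees, including the negative ones. In particular, $R$ is
  $K$-regular and its twisted Nil-terms vanish. We assume neither that polynomial rings
  over $R$ are coherent nor that $R$ is complete or countably generated. As a consequence,
  the relative assembly map from the finite to the virtually cyclic subgroups is bijective
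  for every group and such coefficients in characteristic zero. The main tool, valid for
  every ring, is an embedding of the Nil-terms in degree $n$ into the Nil-terms in degree
  $n+1$ of the power series ring. We combine it with a constant rank theorem for
  polynomial matrices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}

This section collects the results. Rings are associative and unital, and $K_n$ denotes
non-connective algebraic $K$-theory. If $R$ is an algebra over a commutative ring $k$, the
two $k$-actions on an $R$-bimodule are required to agree.

\subsection{On the Nil-terms of tensor algebras}\label{subsec:tensor}

Let $T_R(M) = \bigoplus_{i \ge 0} M^{\otimes_R i}$ be the tensor algebra of the
$R$-bimodule $M$. Examples are the polynomial ring $R[t]$ and the twisted polynomial ring
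$R_{\psi}[t]$ of an automorphism $\psi$. The map
\begin{equation}\label{eq:tensor_map}
  K_n(R) \to K_n(T_R(M))
\end{equation}
is split injective. Its cokernels are the Nil-terms of Bass, Farrell, and Waldhausen. For
$M = R$ the cokernel is $\NK_n(R)$.

If $R$ is regular coherent and $M$ is flat, d\'evissage shows that~\eqref{eq:tensor_map}
is bijective for $n \ge 1$, see~\cite{Waldhausen, Burklund-Levy, Land-Tamme}. The standard
way to reach the negative degrees is to apply this to $R[\IZ^m]$ for all $m$. It requires
all these rings to be regular coherent, see for instance~\cite{Bartels-Lueck}. Whether
coherence is needed for the vanishing of Nil-terms is a question going back to Vogel,
see~\cite{Bihler}. One cannot expect a formal argument in negative degrees, since
Efimov~\cite{Efimov} has shown that the theorem of the heart fails there.

The difficulty is already present for the rings of weak dimension zero. These are the
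\emph{von Neumann regular} rings, i.e., the rings in which every equation $axa = a$ has a
solution $x$. They are regular coherent, but their polynomial rings need not be coherent,
see Example~\ref{exa:not_coherent}. The examples arising from continuous geometry,
operator algebras, and $L^2$-invariants typically are $\IC$-algebras with a real valued
rank function, see Definition~\ref{def:rank}. For these we settle the question in all
degrees and for all bimodules.

\begin{theorem}\label{the:tensor}
  Let $k$ be an uncountable field. Let $R$ be a von Neumann regular $k$-algebra with a
  rank function, or a quotient of such an algebra by a two-sided ideal. Then the map
  \[
    K_n(R) \to K_n(T_R(M))
  \]
  is bijective for every $R$-bimodule $M$ and every $n \in \IZ$.
\end{theorem}

No compatibility between $M$ and the rank function is demanded. For instance,
$K_n(R) \cong K_n(R_{\psi}[t])$ holds for every $k$-algebra automorphism $\psi$, whether
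or not it preserves the rank. Theorem~\ref{the:tensor} is a special case of
Theorem~\ref{the:main_general}.

\subsection{On $K$-regularity}\label{subsec:K-regularity}

A ring $R$ is \emph{$K$-regular} if $K_n(R) \to K_n(R[t_1, \ldots, t_m])$ is bijective for
all $n \in \IZ$ and $m \ge 1$. In this case its $K$-theory agrees with its homotopy
$K$-theory.

\begin{theorem}\label{the:K-regular}
  Let $(R_i)_{i \in I}$ be a family of rings, each of which is a von Neumann regular
  algebra with a rank function over an uncountable field or a semisimple algebra over an
  infinite field. Then every quotient ring of $\prod_{i \in I} R_i$ is $K$-regular.
\end{theorem}

Recall that a ring is \emph{unit-regular} if the solution of $axa = a$ can always be
chosen to be a unit.

\begin{corollary}\label{cor:examples}
  The following rings are $K$-regular:
  \begin{enumerate}
  \item\label{cor:examples:unit-regular} Every simple unit-regular algebra over an
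    uncountable field and, more generally, every unit-regular algebra over an uncountable
    field whose two-sided ideals satisfy the descending chain condition;
  \item\label{cor:examples:affiliated} The algebra $\calu(\caln)$ of operators affiliated
    to a finite von Neumann algebra $\caln$, and all its quotient rings;
  \item\label{cor:examples:subalgebras} Every von Neumann regular $\IC$-subalgebra of
    $\calu(\caln)$ and all its quotient rings, provided that $\caln$ has a faithful normal
    tracial state.
  \end{enumerate}
\end{corollary}

Assertion~\ref{cor:examples:affiliated} is an analogue for unbounded operators of
Rosenberg's question whether $C^*$-algebras are $K$-regular, see~\cite{Rosenberg}.

Applied to products of matrix algebras, Theorem~\ref{the:K-regular} yields a form of the
Bass-Heller-Swan theorem with bounds that do not depend on the size of the matrix. A
\emph{$d$-block elementary matrix} over a ring $S$ is an elementary matrix over $M_d(S)$.

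\begin{corollary}\label{cor:bounds}
  For all $m,e \ge 1$ there is $c = c(m,e)$ with the following property. Let $F$ be an
  infinite field, let $d \ge 1$, and let $g \in \GL_d(F[t_1, \ldots, t_m])$ satisfy
  $g(0) = 1$. Suppose that $g$ and $g^{-1}$ have degree at most $e$. Then
  $g \oplus 1 \in \GL_{cd}(F[t_1, \ldots, t_m])$ is a product of at most $c$ $d$-block
  elementary matrices of degree at most $c$.
\end{corollary}

\subsection{On the relative assembly map}\label{subsec:assembly}

Let $\FIN$ and $\VCYC$ be the families of finite and of virtually cyclic subgroups of a
group $G$. For regular noetherian coefficients the following statement is contained
in~\cite{Lueck-relative}.

\begin{theorem}\label{the:assembly}
  Let $k$ and $R$ be as in Theorem~\ref{the:tensor}. Let $G$ be a group acting on $R$ by
  $k$-algebra automorphisms. Suppose that the order of every finite subgroup of $G$ is
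  invertible in $k$, e.g., that $k$ has characteristic zero. Then
  \[
    H_n^G(E_{\FIN}(G);\bfK_R) \to H_n^G(E_{\VCYC}(G);\bfK_R)
  \]
  is bijective for every $n \in \IZ$.
\end{theorem}

\subsection{On detecting Nil-terms over power series rings}\label{subsec:detecting}

The results above rest on a statement about arbitrary graded algebras.

\begin{notation}\label{not:graded}
  For a graded algebra $\Lambda = \bigoplus_{i \ge 0} \Lambda_i$ over a commutative ring
  $k$, put
  \[
    \redK_n(\Lambda) = \ker\bigl(K_n(\Lambda) \to K_n(\Lambda_0)\bigr), \qquad
    \Lambda\gps{\delta_1, \ldots, \delta_m}
    = \bigoplus_{i \ge 0} \Lambda_i[[\delta_1, \ldots, \delta_m]].
  \]
  The latter is again a graded $k$-algebra. For a central unit $c$ of a ring $S$ and
  $x \in K_n(S)$, let $x \cdot \{c\} \in K_{n+1}(S)$ be the product of $x$ with the class
  of $c$ in $K_1$ of the center of $S$.
\end{notation}

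\begin{theorem}\label{the:detection}
  For every graded $k$-algebra $\Lambda$, every $a \in k^{\times}$, and every $n \in \IZ$,
  the map
  \[
    \redK_n(\Lambda) \to \redK_{n+1}(\Lambda\gps{\delta}), \quad
    x \mapsto x \cdot \{a + \delta\}
  \]
  is split injective. In particular, $\NK_n(R)$ is a direct summand of
  $\NK_{n+1}(R[[\delta]])$ for every ring $R$.
\end{theorem}

The Bass-Heller-Swan theorem recovers $x$ from
$x \cdot \{z\} \in K_{n+1}(\Lambda[z^{\pm 1}])$ as the residue at $z = 0$.
Theorem~\ref{the:detection} says that a Nil-class can also be recovered from the formal
neighborhood of any other point $z = a$. Hence we may choose the point after a
representative of the class has been fixed. For a class in degree $1-m$ the representative
is a nilpotent matrix depending on $m$ variables. We choose a point at which certain
associated matrices have maximal rank. Over the formal neighborhood of this point the
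nilpotent matrix becomes triangular.

The homothety operators in the proof of Theorem~\ref{the:detection} are the Teichm\"uller
elements for the action of the big Witt vectors on Nil-terms. This action is due to
Stienstra and Weibel~\cite{Stienstra, Weibel-NK, Weibel-graded} and was extended to
twisted Nil-terms of additive categories by L\"uck~\cite[Section~10]{Lueck-relative}. We
use only the operators themselves. Large ground fields were used to compare the
$\NK$-groups of commutative algebras in different degrees by Corti\~nas, Haesemeyer,
Walker, and Weibel~\cite{CHWW}. Avoiding countably many scalars is a device of
Amitsur~\cite{Amitsur}. The estimates of Subsection~\ref{subsec:one_variable} are of the
kind used by Jaikin-Zapirain~\cite{Jaikin} to extend rank functions along field
extensions.

\begin{remark}[What is not proved]\label{rem:limits}
  We do not treat arbitrary von Neumann regular rings. The rank function and the size of
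  the field both enter in the choice of the point $a$. We make no assertion about the
  groups $K_n(R)$ themselves. Our argument does not apply to algebras of bounded operators
  and does not answer Rosenberg's question for $C^*$-algebras.
\end{remark}

The remaining sections are listed below.
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics about regular rings and rank functions}\label{sec:basics}

Matrices are finite and need not be square. A matrix $A$ over a ring $S$ is called
\emph{regular} if $ACA = A$ holds for some matrix $C$ over $S$. Replacing $C$ by $CAC$, one
can arrange $CAC = C$ as well. A block sum of matrices is regular if and only if each
summand is. Over a von Neumann regular ring every matrix is regular and every module is
flat, see~\cite[Chapter~1]{Goodearl}.

\begin{definition}[Rank function]\label{def:rank}
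  A \emph{rank function} on a ring $R$ assigns to every matrix $A$ over $R$ a real number
  $\rk(A) \ge 0$ such that:
  \begin{enumerate}
  \item $\rk(1) = 1$, and $\rk(A) = 0$ holds if and only if $A = 0$;
  \item $\rk(AB) \le \min\{\rk(A), \rk(B)\}$;
  \item $\rk \left(\begin{smallmatrix} A & C \\ 0 & B \end{smallmatrix}\right)
    \ge \rk(A) + \rk(B)$, with equality for $C = 0$.
  \end{enumerate}
\end{definition}

For von Neumann regular rings this is equivalent to the notion
in~\cite[Chapter~16]{Goodearl}. The axioms imply that the rank is subadditive, is
unchanged under multiplication with invertible matrices, does not increase when passing to
a submatrix, and is at most the number of non-zero columns. A rank function restricts to a
rank function on any subring. On a non-zero semisimple ring of length $d$, the length of
the image divided by $d$ is a rank function with values in $\frac{1}{d}\IZ$.

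\begin{example}\label{exa:not_coherent}
  Let $k$ be a field and $R = \prod_{d \ge 1} M_d(k)$. This ring is von Neumann regular.
  It has the rank function $\sum_{d \ge 1} 2^{-d} \rk_d$, where $\rk_d$ is the normalized
  rank on the $d$-th factor. Let $b_d \in M_d(k[z])$ be the matrix of the map
  \[
    (\xi_1, \ldots, \xi_d) \mapsto (\xi_2 - z\xi_1, \ldots, \xi_d - z\xi_{d-1}, 0).
  \]
  Its kernel is generated by $(1,z, \ldots, z^{d-1})$. Put $b = (b_d)_{d \ge 1} \in R[z]$.
  The components of an element of $R[z]$ have bounded degree. So every element of the
  right annihilator of $b$ has only finitely many non-zero components, while the
  annihilator itself is non-zero in every component. Hence it is not finitely generated,
  and $R[z]$ is not right coherent. The same argument applies to $R[z^{\pm 1}]$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
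\section{Generic points of polynomial matrices}\label{sec:generic_points}

In this section $z = (z_1, \ldots, z_m)$ and $\delta = (\delta_1, \ldots, \delta_m)$ are
tuples of central variables.

\begin{definition}[Generic points]\label{def:generic_points}
  Let $k$ be a commutative ring. A $k$-algebra $R$ \emph{has generic points} if for every
  $m \ge 0$ and every matrix $A(z)$ over $R[z]$ there exists $a \in (k^{\times})^m$ such
  that $A(a + \delta)$ is regular over $R[[\delta]]$.
\end{definition}

The case $m = 0$ says that $R$ is von Neumann regular. By taking block sums and
multiplying with a monomial, one finds a common point $a$ for any finite set of matrices
over $R[z^{\pm 1}]$. The aim of this section is

\begin{theorem}\label{the:generic_points}
  Let $R$ be a von Neumann regular algebra over a field $k$ with a rank function $\rk$.
  Suppose that $k$ is uncountable, or that $k$ is infinite and $\rk$ takes values in
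  $\frac{1}{d}\IZ$ for some $d \ge 1$. Then $R$ has generic points.
\end{theorem}

In the next two subsections $k$, $R$, and $\rk$ are as in this theorem.

\subsection{Matrices in one variable}\label{subsec:one_variable}

Let $P$ be a matrix over $R[t]$ and let $f \in k[t]$ be monic of degree $N$. The ring
$R[t]/(f)$ is a free right $R$-module of rank $N$. So multiplication with $P$ on column
vectors over $R[t]/(f)$ is described by a matrix $P_f$ over $R$. Its rank does not depend
on the choice of bases, and $(PQ)_f = P_fQ_f$ holds. For $f = t^N$ this construction makes
sense for matrices over $R[[t]]$, too.

\begin{lemma}\label{lem:one_variable}
  Let $P$ be a matrix over $R[t]$ with $s$ columns and of degree at most $e$. Let
  $t_0 \in k$.
  \begin{enumerate}
  \item\label{lem:one_variable:sum} For pairwise distinct $t_1, \ldots, t_N \in k$ we have
    \[
      \sum_{i=1}^N \rk(P(t_i)) \; \ge \; \rk\bigl(P_{(t-t_0)^N}\bigr) - es
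      \; \ge \; N \cdot \rk(P(t_0)) - es;
    \]
  \item\label{lem:one_variable:exceptional} The set
    $\{c \in k \mid \rk(P(c)) < \rk(P(t_0))\}$ is countable. It is finite if $\rk$ takes
    values in $\frac{1}{d}\IZ$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{lem:one_variable:sum} Put $f = \prod_{i=1}^N (t - t_i)$ and $g = (t-t_0)^N$, and use
  the basis $1, t, \ldots, t^{N-1}$ for both $P_f$ and $P_g$. For $j < N - e$ the product
  $Pt^j$ has degree less than $N$, so the corresponding columns of $P_f$ and $P_g$ agree.
  Hence $P_f - P_g$ has at most $es$ non-zero columns, and
  $\rk(P_f) \ge \rk(P_g) - es$. By the Chinese Remainder Theorem, $P_f$ is equivalent to
  the block sum of the matrices $P(t_i)$. With respect to the powers of $t - t_0$, the
  matrix $P_g$ is block triangular with $N$ diagonal blocks $P(t_0)$.
  \\[1mm]
  \ref{lem:one_variable:exceptional} For $\epsilon > 0$,
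  assertion~\ref{lem:one_variable:sum} shows that at most $es/\epsilon$ elements $c \in k$
  satisfy $\rk(P(c)) \le \rk(P(t_0)) - \epsilon$.
\end{proof}

\subsection{A constant rank theorem}\label{subsec:constant_rank}

\begin{lemma}\label{lem:maximum}
  For every matrix $A$ over $R[z]$ there is $a \in (k^{\times})^m$ with
  $\rk(A(a)) \ge \rk(A(b))$ for all $b \in k^m$.
\end{lemma}
\begin{proof}
  The function $b \mapsto \rk(A(b))$ is bounded. Choose a countable set
  $\Sigma \subseteq k^m$ on which it has the same supremum as on $k^m$. If $\rk$ takes
  values in $\frac{1}{d}\IZ$, choose $\Sigma$ to be a single point. By
  Lemma~\ref{lem:one_variable}~\ref{lem:one_variable:exceptional} there is
  $a_1 \in k^{\times}$ with
  \[
    \rk\bigl(A(a_1,b_2, \ldots, b_m)\bigr) \ge \rk\bigl(A(b_1,b_2, \ldots, b_m)\bigr)
    \quad \text{for all } b \in \Sigma.
  \]
  Replace the first coordinate of every point of $\Sigma$ by $a_1$, and treat the other
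  coordinates one after another in the same way. We end with a single point
  $a \in (k^{\times})^m$ satisfying $\rk(A(a)) \ge \rk(A(b))$ for every $b$ in the
  original set $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:constant_rank}
  Let $A$ and $a$ be as in Lemma~\ref{lem:maximum}. Then there are invertible matrices $U$
  and $V$ over $R[[\delta]]$ with $U^{-1} A(a+\delta) V = A(a)$.
\end{lemma}
\begin{proof}
  Write $A(a + \delta) = A_0 + X$ for $A_0 = A(a)$. Choose $C$ over $R$ with
  $A_0CA_0 = A_0$ and $CA_0C = C$. The idempotents $p = CA_0$ and $q = A_0C$ satisfy
  $qA_0 = A_0 = A_0p$ and $pC = C$.

  The matrix $U = 1 + XC$ is invertible over $R[[\delta]]$, as $X$ has no constant term.
  We have $UA_0 = A_0 + Xp = A(a+\delta)p$. Hence $U^{-1}A(a+\delta) = A_0 + Y$ for a
  matrix $Y$ with $Yp = 0$, and therefore with $YC = 0$. It follows that $V = 1 - CY$ is
  invertible and that
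  \begin{equation}\label{eq:Schur}
    U^{-1}A(a+\delta)V = A_0 + \sigma \quad \text{for} \quad \sigma = (1-q)Y(1-p).
  \end{equation}

  We have to show $\sigma = 0$. Suppose not, and let $\sigma_l$ be the non-zero
  homogeneous component of $\sigma$ of lowest degree $l$. Since $k$ is infinite, there is
  $v \in k^m$ with $\sigma_l(v) \neq 0$. Put $\epsilon = \rk(\sigma_l(v)) > 0$ and
  $P(t) = A(a + tv)$. Substitute $\delta = tv$ in~\eqref{eq:Schur} and in the identity
  \[
    \begin{pmatrix} q \\ 1-q \end{pmatrix} (A_0 + \sigma)
    \begin{pmatrix} p & 1-p \end{pmatrix}
    = \begin{pmatrix} A_0 & 0 \\ 0 & \sigma \end{pmatrix}.
  \]
  For $N > l$ the matrix $\sigma(tv)_{t^N}$ has a block triangular submatrix with $N - l$
  diagonal blocks $\sigma_l(v)$. We conclude
  \[
    \rk(P_{t^N}) \ge N \cdot \rk(A_0) + (N-l) \cdot \epsilon.
  \]
  Let $s$ be the number of columns of $P$ and $e$ a bound for its degree. Choose pairwise
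  distinct $t_1, \ldots, t_N \in k$. The maximality of $\rk(A_0)$ and
  Lemma~\ref{lem:one_variable}~\ref{lem:one_variable:sum} imply
  \[
    N \cdot \rk(A_0) \ge \sum_{i=1}^N \rk(P(t_i))
    \ge N \cdot \rk(A_0) + (N-l) \cdot \epsilon - es.
  \]
  This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:generic_points}]
  Choose $a$ by Lemma~\ref{lem:maximum}. The matrix $A(a)$ is regular over $R$. So
  $A(a+\delta)$ is regular over $R[[\delta]]$ by Lemma~\ref{lem:constant_rank}.
\end{proof}

\subsection{Inheritance properties}\label{subsec:inheritance}

\begin{lemma}\label{lem:inheritance}\
  \begin{enumerate}
  \item\label{lem:inheritance:quotients} If the $k$-algebra $R$ has generic points, then so
    has every quotient algebra of $R$;
  \item\label{lem:inheritance:products} If the $k_i$-algebra $R_i$ has generic points for
    every $i \in I$, then so has the $\prod_i k_i$-algebra $\prod_i R_i$;
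  \item\label{lem:inheritance:finite_groups} Let $F$ be a finite group whose order is
    invertible in $k$, and let $\rho \colon F \to \aut_k(R)$ be a homomorphism. If the
    $k$-algebra $R$ has generic points, then so has the twisted group ring $R_{\rho}[F]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{lem:inheritance:quotients} Lift the given matrix to $R[z]$. Ring homomorphisms send
  regular matrices to regular matrices.
  \\[1mm]
  \ref{lem:inheritance:products} Choose a point in each factor and use
  $\bigl(\prod_i R_i\bigr)[[\delta]] = \prod_i R_i[[\delta]]$.
  \\[1mm]
  \ref{lem:inheritance:finite_groups} The ring $B = R_{\rho}[F]$ is a free right
  $R$-module of rank $|F|$. Left multiplication identifies it with the $k$-subalgebra
  $\End_B(B)$ of $\End_R(B) \cong M_{|F|}(R)$. The formula
  $E(f)(b) = |F|^{-1} \sum_{g \in F} f(bg)g^{-1}$ defines a retraction
  $E \colon \End_R(B) \to B$ of $B$-bimodules. A matrix $A$ over $B[z]$ can be viewed as a
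  matrix over $R[z]$. So there are $a \in (k^{\times})^m$ and a matrix $C$ over
  $\End_R(B)[[\delta]]$ with $A(a+\delta) \, C \, A(a+\delta) = A(a+\delta)$. Now apply
  $E$ to all coefficients.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homothety operators and residues}\label{sec:residues}

In this section $\delta$ is a single variable, and $u = \delta^{-1}$. We will use freely
that $x \cdot \{c\}$ is natural in the pair $(S,c)$ and satisfies
$x \cdot \{cc'\} = x \cdot \{c\} + x \cdot \{c'\}$.

\subsection{Review of the residue map}\label{subsec:review_residue}

Let $S$ be a ring and $S((\delta)) = S[[\delta]][\delta^{-1}]$. The perfect
$S[[\delta]]$-complexes which become acyclic over $S((\delta))$ form the thick subcategory
generated by $S[[\delta]]/(\delta) = S$. Hence they are perfect over $S$. The boundary map
of the localization sequence, followed by restriction of scalars, is a homomorphism
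\[
  \Res \colon K_{n+1}\bigl(S((\delta))\bigr) \to K_n(S).
\]
By naturality, $\Res$ is invariant under every automorphism of $S[[\delta]]$ which fixes
$S$ pointwise and multiplies $\delta$ by a central unit.

The same construction for the two subrings $S[\delta]$ and $S[u]$ of
$S[\delta^{\pm 1}] = S[u^{\pm 1}]$ gives homomorphisms
\[
  \partial_{\delta}, \partial_u \colon K_{n+1}(S[\delta^{\pm 1}]) \to K_n(S),
\]
and $\partial_{\delta}$ is the composite of $\Res$ with the map induced by
$S[\delta^{\pm 1}] \subseteq S((\delta))$. We need two standard facts, see
\cite[Chapter~V, Sections~7 and~8]{Weibel-book}. Firstly, by the Fundamental Theorem,
$K_{n+1}(S[\delta^{\pm 1}])$ is generated by $K_n(S) \cdot \{\delta\}$ and the images of
$K_{n+1}(S[\delta])$ and $K_{n+1}(S[u])$, and both $\partial_{\delta}$ and $\partial_u$
vanish on these two images. Secondly, the boundary map is compatible with products and
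sends $\{u\} \in K_1(\IZ[u^{\pm 1}])$ to the class of $\IZ[u]/(u)$. Hence
\begin{equation}\label{eq:boundary}
  \partial_u(\xi \cdot \{u\}) = \varepsilon_n \cdot \ev_0(\xi)
  \quad \text{for } \xi \in K_n(S[u]),
\end{equation}
and likewise with $\delta$ in place of $u$. Here the sign $\varepsilon_n$ depends only on
$n$ and on conventions, and $\ev_c \colon K_n(S[u]) \to K_n(S)$ is induced by
$u \mapsto c$ for a central element $c \in S$.

The next lemma is an instance of Weil reciprocity.

\begin{lemma}\label{lem:reciprocity}
  The map $\Res$ vanishes on the image of $K_{n+1}(S[u])$. For every central element
  $c \in S$ and every $\xi \in K_n(S[u])$ we have
  \[
    \Res\bigl(\xi \cdot \{u - c\}\bigr) = - \varepsilon_n \cdot \ev_c(\xi).
  \]
\end{lemma}
\begin{proof}
  The first assertion has been recalled above. For $x \in K_n(S)$ we have
  $\partial_{\delta}(x \cdot \{\delta\}) = \varepsilon_n x$ and
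  $\partial_u(x \cdot \{\delta\}) = - \partial_u(x \cdot \{u\}) = - \varepsilon_n x$. So
  $\partial_{\delta} + \partial_u$ vanishes on a set of generators and hence is zero. Now
  the case $c = 0$ follows from~\eqref{eq:boundary}.

  In general, $u - c = \delta^{-1}(1 - c\delta)$ is a central unit of $S((\delta))$. The
  automorphism $\tau$ of $S[[\delta]]$ given by $\delta \mapsto \delta(1+c\delta)^{-1}$
  extends to $S((\delta))$ and satisfies $\tau(u) = u + c$. Therefore
  \[
    \Res\bigl(\xi \cdot \{u-c\}\bigr) = \Res\bigl(\tau_*(\xi) \cdot \{u\}\bigr)
    = -\varepsilon_n \cdot \ev_0(\tau_*(\xi)) = -\varepsilon_n \cdot \ev_c(\xi). \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{the:detection}}\label{subsec:proof_detection}

For $c \in k$ let the \emph{homothety} $h_c \colon \Lambda \to \Lambda$ be the ring
homomorphism given by multiplication with $c^i$ on $\Lambda_i$. It is an automorphism for
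$c \in k^{\times}$, whereas $h_0$ factors over $\Lambda_0$ and hence induces zero on
$\redK_n(\Lambda)$. Let $h \colon \Lambda \to \Lambda[u]$ be given by multiplication with
$u^i$ on $\Lambda_i$. Then $\ev_c \circ h_* = (h_c)_*$.

\begin{proof}[Proof of Theorem~\ref{the:detection}]
  An element of $\Lambda\gps{\delta}$ has only finitely many homogeneous components. So we
  obtain a ring homomorphism
  \[
    \theta \colon \Lambda\gps{\delta} \to \Lambda((\delta)), \quad
    \sum_i f_i \mapsto \sum_i \delta^{-i} f_i \qquad (f_i \in \Lambda_i[[\delta]]).
  \]
  It extends $h$ and fixes $a + \delta$. Consider $x \in \redK_n(\Lambda)$ and put
  $\xi = h_*(x) \in K_n(\Lambda[u])$. By naturality, $x \cdot \{a + \delta\}$ belongs to
  $\redK_{n+1}(\Lambda\gps{\delta})$. From $a + \delta = a \cdot (u + a^{-1}) \cdot u^{-1}$
  we get
  \[
    \theta_*\bigl(x \cdot \{a+\delta\}\bigr)
    = \xi \cdot \{a\} + \xi \cdot \{u + a^{-1}\} - \xi \cdot \{u\}.
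  \]
  The first summand comes from $K_{n+1}(\Lambda[u])$. Lemma~\ref{lem:reciprocity} for
  $S = \Lambda$ yields
  \[
    \Res \circ \, \theta_*\bigl(x \cdot \{a+\delta\}\bigr)
    = - \varepsilon_n \cdot (h_{-a^{-1}})_*(x) + \varepsilon_n \cdot (h_0)_*(x)
    = - \varepsilon_n \cdot (h_{-a^{-1}})_*(x).
  \]
  Hence $-\varepsilon_n \cdot (h_{-a})_* \circ \Res \circ \, \theta_*$, followed by the
  projection of $K_n(\Lambda)$ onto $\redK_n(\Lambda)$, is a left inverse.
\end{proof}

\begin{corollary}\label{cor:detection}
  For $m \ge 0$, $a \in (k^{\times})^m$, and $n \in \IZ$, the map
  \[
    \redK_n(\Lambda) \to \redK_{n+m}\bigl(\Lambda\gps{\delta_1, \ldots, \delta_m}\bigr),
    \quad x \mapsto x \cdot \{a_1 + \delta_1\} \cdots \{a_m + \delta_m\}
  \]
  is injective.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{the:detection} $m$ times, using
  $\Lambda\gps{\delta_1, \ldots, \delta_{j-1}}\gps{\delta_j}
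  = \Lambda\gps{\delta_1, \ldots, \delta_j}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Nil-terms of algebras with generic points}\label{sec:Nil-terms}

\begin{theorem}\label{the:main_general}
  Let $k$ be a commutative ring and let $R$ be a $k$-algebra which has generic points.
  Then $\redK_n(T_R(M)) = 0$ holds for every $R$-bimodule $M$ and every $n \in \IZ$.
\end{theorem}

Fix $k$, $R$, and $M$ as in the theorem and put $\Lambda = T_R(M)$. Recall that $R$ is von
Neumann regular. As in Section~\ref{sec:generic_points}, $z$ and $\delta$ denote
$m$-tuples of variables.

\subsection{The positive degrees}\label{subsec:positive}

The following is known and uses only that $R$ is von Neumann regular.

\begin{lemma}\label{lem:positive}
  We have $\redK_n(\Lambda) = 0$ for $n \ge 1$.
\end{lemma}
\begin{proof}
  For bimodules which are free on one side this is due to Waldhausen~\cite{Waldhausen}. In
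  general, all $R$-modules are flat, so $\Lambda$ agrees with the derived tensor algebra.
  By Land and Tamme~\cite{Land-Tamme}, $\redK_n(\Lambda)$ is isomorphic to the cokernel of
  $K_{n-1}(R) \to K_{n-1}(R \oplus M[-1])$, where $R \oplus M[-1]$ is the trivial
  square-zero extension. Burklund and Levy~\cite[Theorem~1.1]{Burklund-Levy} prove that
  $K_j(\pi_0 A) \to K_j(A)$ is bijective for $j \ge 0$ if $A$ is a coconnective ring
  spectrum, $\pi_0 A$ is left regular coherent, and $\tau_{\le -1}A$ has Tor-amplitude in
  degrees $\le -1$ as a right $\pi_0 A$-module. These conditions hold for
  $A = R \oplus M[-1]$.
\end{proof}

\subsection{Nilpotent matrices}\label{subsec:nilpotent}

The first lemma is Higman's linearization.

\begin{lemma}\label{lem:Higman}
  Every element of $\redK_1(\Lambda[z^{\pm 1}])$ is the class of $1 - \varphi$ for a
  square matrix $\varphi$ with entries in $M[z^{\pm 1}]$ which is nilpotent over
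  $\Lambda[z^{\pm 1}]$.
\end{lemma}
\begin{proof}
  Degrees refer to the grading of $\Lambda$. The element is represented by an invertible
  matrix $g$ whose component of degree zero is $1$. Suppose that $g$ has degree $l \ge 2$.
  Since $\Lambda_l = M \cdot \Lambda_{l-1}$, we can write $g = g' + bc$, where $g'$ has
  degree less than $l$, and $b$ and $c$ are homogeneous matrices of degree $1$ and $l-1$.
  The identity
  \[
    \begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}
    \begin{pmatrix} g' & -b \\ c & 1 \end{pmatrix}
    = \begin{pmatrix} g & 0 \\ c & 1 \end{pmatrix}
  \]
  gives a representative of smaller degree whose component of degree zero is again $1$. By
  induction we arrive at $1 - \varphi$ with $\varphi$ homogeneous of degree one. The
  component of degree $j$ of its inverse is $\varphi^j$. So $\varphi$ is nilpotent.
\end{proof}

Next we replace the powers of $\varphi$ by matrices over $R[z^{\pm 1}]$.

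\begin{lemma}\label{lem:chain}
  Let $\varphi$ be an $r \times r$-matrix over $M[z^{\pm 1}]$ with $\varphi^D = 0$ for
  some $D \ge 1$. Then there are matrices $A_0, \ldots, A_D$ over $R[z^{\pm 1}]$, each
  with $r$ columns, and matrices $B_1, \ldots, B_D$ over $M$ satisfying $A_0 = 1$,
  $A_D = 0$, and
  \[
    A_{j-1} \varphi = B_j A_j \quad \text{for } j = 1, \ldots, D.
  \]
\end{lemma}
\begin{proof}
  We construct the $A_j$ by descending induction, together with matrices $F_j$ over
  $\Lambda_j$ satisfying $\varphi^j = F_jA_j$. Start with $A_D = 0$ and $F_D = 0$.

  Suppose that $A_j$ and $F_j$ are given and $j \ge 2$. Write $F_j = F'B'$ and
  $\varphi^{j-1} = F''A''$ with $F'$ and $F''$ over $\Lambda_{j-1}$, $B'$ over $M$, and
  $A''$ over $R[z^{\pm 1}]$. Put
  \[
    F = \begin{pmatrix} F' & F'' \end{pmatrix}, \quad
    B = \begin{pmatrix} B' \\ 0 \end{pmatrix}, \quad
    A = \begin{pmatrix} 0 \\ A'' \end{pmatrix}, \quad
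    W = A\varphi - BA_j.
  \]
  Then $FA = \varphi^{j-1}$ and $FB = F_j$, and hence $FW = 0$. View $F$ as a map of right
  $R$-modules $R^s \to \Lambda_{j-1}^r$. The columns of the coefficients of the Laurent
  polynomial $W$ are finitely many elements in the kernel of
  \[
    F \otimes \mathrm{id}_M \colon R^s \otimes_R M \to \Lambda_{j-1}^r \otimes_R M
    = \Lambda_j^r.
  \]
  The module $\Lambda_{j-1}^r$ is flat and therefore a filtered colimit of finitely
  generated free modules. So $F$ factors over one of these in such a way that the finitely
  many elements already vanish there. This means $F = F_{j-1}Q$ for a matrix $F_{j-1}$
  over $\Lambda_{j-1}$ and a matrix $Q$ over $R$ with $QW = 0$. Now $A_{j-1} = QA$ and
  $B_j = QB$ satisfy $\varphi^{j-1} = F_{j-1}A_{j-1}$ and $A_{j-1}\varphi = B_jA_j$.

  In the last step take $A_0 = 1$ and $B_1 = F_1$.
\end{proof}

For $a \in (k^{\times})^m$ let
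\[
  \iota_a \colon \Lambda[z^{\pm 1}] \to \Lambda\gps{\delta}
\]
be the homomorphism of graded rings which is the identity on $\Lambda$ and sends $z_i$ to
$a_i + \delta_i$.

\begin{lemma}\label{lem:dies}
  For every $y \in \redK_1(\Lambda[z^{\pm 1}])$ there is $a \in (k^{\times})^m$ with
  $(\iota_a)_*(y) = 0$.
\end{lemma}
\begin{proof}
  Write $y = [1 - \varphi]$ as in Lemma~\ref{lem:Higman}, and choose $A_j$ and $B_j$ as in
  Lemma~\ref{lem:chain}. Let $H_j$ be the matrix with $r$ columns obtained by placing
  $A_j, A_{j+1}, \ldots, A_D$ on top of one another. Then $H_0$ contains the identity
  matrix, $H_D$ is zero, every row of $H_j$ is a row of $H_{j-1}$, and there are matrices
  $L_j$ over $M$ with
  \begin{equation}\label{eq:H_j}
    H_{j-1} \varphi = L_j H_j \quad \text{for } j = 1, \ldots, D.
  \end{equation}
  Since $R$ has generic points, we can choose $a \in (k^{\times})^m$ such that all the
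  matrices $\iota_a(H_j)$ are regular over $R[[\delta]]$. From now on we suppress
  $\iota_a$.

  Choose $C_j$ over $R[[\delta]]$ with $H_jC_jH_j = H_j$, and put $e_j = 1 - C_jH_j$. This
  is an idempotent with $H_je_j = 0$. We get $e_0 = 0$ and $e_D = 1$. From
  $H_{j-1}e_{j-1} = 0$ we get $H_je_{j-1} = 0$ and hence $e_je_{j-1} = e_{j-1}$. So the
  modules $P_j = e_j \cdot \Lambda\gps{\delta}^r$ form a filtration
  \[
    0 = P_0 \subseteq P_1 \subseteq \cdots \subseteq P_D = \Lambda\gps{\delta}^r
  \]
  by direct summands. Equation~\eqref{eq:H_j} implies
  \[
    (1 - e_{j-1}) \varphi e_j = C_{j-1}H_{j-1}\varphi e_j = C_{j-1}L_jH_je_j = 0,
  \]
  which means $\varphi(P_j) \subseteq P_{j-1}$. Thus $1 - \varphi$ preserves the
  filtration and induces the identity on the finitely generated projective modules
  $P_j/P_{j-1}$. Hence its class in $K_1(\Lambda\gps{\delta})$ is zero.
\end{proof}

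\subsection{The remaining degrees}\label{subsec:remaining}

\begin{proof}[Proof of Theorem~\ref{the:main_general}]
  By Lemma~\ref{lem:positive} we can assume $n = 1 - m$ for some $m \ge 1$. Consider
  $x \in \redK_{1-m}(\Lambda)$ and put
  \[
    y = x \cdot \{z_1\} \cdots \{z_m\} \in \redK_1(\Lambda[z^{\pm 1}]).
  \]
  Lemma~\ref{lem:dies} provides $a \in (k^{\times})^m$ with
  \[
    x \cdot \{a_1 + \delta_1\} \cdots \{a_m + \delta_m\} = (\iota_a)_*(y) = 0.
  \]
  Corollary~\ref{cor:detection} implies $x = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{the:tensor}, \ref{the:K-regular},
  and~\ref{the:assembly} and their corollaries}\label{sec:proofs}

\subsection{Tensor algebras and polynomial rings}\label{subsec:proof_regular}

\begin{proof}[Proof of Theorem~\ref{the:tensor}]
  The $k$-algebra $R$ has generic points by Theorem~\ref{the:generic_points} and
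  Lemma~\ref{lem:inheritance}~\ref{lem:inheritance:quotients}. Now apply
  Theorem~\ref{the:main_general}.
\end{proof}

The next lemma is due to Davis~\cite{Davis}.

\begin{lemma}\label{lem:Davis}
  A ring $R$ with $\NK_n(R) = 0$ for all $n \in \IZ$ is $K$-regular.
\end{lemma}
\begin{proof}
  It is deduced in~\cite{Davis} from the Farrell-Jones Conjecture for $\IZ^m$, a theorem
  of Quinn, that the cokernel of the assembly map
  $H_n(B\IZ^m;\bfK(R)) \to K_n(R[\IZ^m])$ is a direct sum of copies of the groups
  $\NK_j(R)$ for $n - m < j \le n$. So this cokernel is zero. By the Fundamental Theorem,
  $\NK_n(R[\IZ^{m-1}])$ is a direct summand of it, and $\NK_n(R[t_1, \ldots, t_{m-1}])$
  embeds into $\NK_n(R[\IZ^{m-1}])$. The claim follows by induction over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:K-regular}]
  Let $k_i$ be the ground field of $R_i$. By Theorem~\ref{the:generic_points} and
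  Lemma~\ref{lem:inheritance}, every quotient $R$ of $\prod_i R_i$ has generic points as
  an algebra over $\prod_i k_i$. Theorem~\ref{the:main_general} for $M = R$ gives
  $\NK_n(R) = 0$ for all $n \in \IZ$, and Lemma~\ref{lem:Davis} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
  \ref{cor:examples:unit-regular} A simple unit-regular ring has a rank function,
  see~\cite[Chapter~18]{Goodearl}. So the simple case follows from
  Theorem~\ref{the:K-regular}.

  In the general case let $J$ be a minimal two-sided ideal of a quotient $R'$ of the given
  algebra $R$. It is the directed union of the algebras $eR'e$ for the non-zero
  idempotents $e \in J$, and these are simple and unit-regular. Rings with local units
  satisfy excision in algebraic $K$-theory, see~\cite{Suslin-Wodzicki}, and $K$-theory
  commutes with filtered colimits. Applying this to $J$ and $J[t]$, we see that
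  $\NK_n(R') \to \NK_n(R'/J)$ is bijective for all $n$. The descending chain condition
  yields a continuous well-ordered chain of ideals $J_{\alpha}$ from $0$ to $R$ such that
  $J_{\alpha+1}/J_{\alpha}$ is a minimal ideal of $R/J_{\alpha}$. By transfinite
  induction, $\NK_n(R) \to \NK_n(R/J_{\alpha})$ is bijective for all $\alpha$. Hence
  $\NK_n(R) = 0$ for all $n$, and Lemma~\ref{lem:Davis} applies.
  \\[1mm]
  \ref{cor:examples:affiliated} and~\ref{cor:examples:subalgebras} The $\IC$-algebra
  $\calu(\caln)$ is von Neumann regular. If $\caln$ has a faithful normal tracial state,
  the von Neumann dimension of the image of a matrix is a rank function on $\calu(\caln)$,
  see~\cite[Chapter~8]{Lueck-L2}, and hence on every subalgebra. An arbitrary finite von
  Neumann algebra is the product of von Neumann algebras $\caln_i$ with such a state, and
  then $\calu(\caln) = \prod_i \calu(\caln_i)$. So Theorem~\ref{the:K-regular} covers both
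  assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
  Suppose that for every $c \ge 1$ there is a matrix
  $g_c \in \GL_{d_c}(F_c[t_1, \ldots, t_m])$ which satisfies the assumptions but not the
  conclusion for this $c$. Put $R = \prod_{c \ge 1} M_{d_c}(F_c)$. Because of the degree
  bounds, $g = (g_c)_{c \ge 1}$ is a unit of $R[t_1, \ldots, t_m]$. It satisfies
  $g(0) = 1$. By Theorem~\ref{the:K-regular} its class in $K_1(R[t_1, \ldots, t_m])$
  vanishes. So there is $N$ such that $g \oplus 1 \in \GL_N(R[t_1, \ldots, t_m])$ is a
  product of at most $N$ elementary matrices of degree at most $N$. Projecting to the
  factor with index $c = N$ gives a contradiction.
\end{proof}

\subsection{The relative assembly map}\label{subsec:proof_assembly}

\begin{proof}[Proof of Theorem~\ref{the:assembly}]
  We use the reduction carried out in~\cite[Section~9]{Lueck-relative}, which is valid for
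  arbitrary coefficients. By~\cite[Remark~1.6]{Davis-Quinn-Reich} and the Transitivity
  Principle, it is enough to prove that
  \[
    H_n^V(E_{\FIN}(V);\bfK_R) \to K_n(R_{\rho}[V])
  \]
  is bijective for all $n \in \IZ$ and all subgroups $V = F \rtimes \IZ$ of $G$ with $F$
  finite. Here $\rho$ denotes the given action and its restrictions. Put $B = R_{\rho}[F]$
  and let $t \in V$ be a generator of $\IZ$. By the twisted Bass-Heller-Swan
  decomposition~\cite[Theorem~0.1]{Lueck-Steimle}, the map above is injective with
  cokernel
  \[
    \redK_n\bigl(T_B(Bt)\bigr) \oplus \redK_n\bigl(T_B(Bt^{-1})\bigr).
  \]
  As $G$ acts $k$-linearly, $Bt$ and $Bt^{-1}$ are bimodules over the $k$-algebra $B$. This
  algebra has generic points by Theorem~\ref{the:generic_points} and
  Lemma~\ref{lem:inheritance}~\ref{lem:inheritance:quotients}
  and~\ref{lem:inheritance:finite_groups}. So both summands vanish by
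  Theorem~\ref{the:main_general}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
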